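# Cyclic Shifts and Factor Permutations of Higher-Order Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a language $L$, let $C^k(L)$ consist of the words obtained by cutting a word of $L$ into $k$ factors and permuting them. The case $k=2$ is the cyclic shift. Brough, Ciobanu, Elder and Zetzsche conjectured that every level of the OI hierarchy is closed under cyclic shift, and that $C^k$ raises the level by at most one. They also asked whether the indexed languages are closed under $C^k$. We prove both parts of the conjecture, for the OI hierarchy and also for unsafe higher-order grammars, that is, for collapsible pushdown languages. We answer the question negatively for every $k\ge3$. Both closure results come from one translation, which computes the contexts surrounding the cuts without ever passing a context as a parameter.

## 1 Introduction

The *cyclic shift* of a language $L$ is $\mathrm{cyc}(L)=\{vu\mid uv\in L\}$. More generally, let
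$$C^k(L)=\{w_{\pi(1)}\cdots w_{\pi(k)}\mid w_1\cdots w_k\in L,\ \pi\in S_k\},$$
where factors may be empty. Thus $\mathrm{cyc}=C^2$.

Oshiba [19] and Maslov [18] proved that the context-free languages are closed under cyclic shift. Brandstädt [5] proved that they are not closed under $C^3$. Brough, Ciobanu, Elder and Zetzsche [6] showed that the indexed languages are closed under cyclic shift, and that $C^k$ maps context-free languages to indexed ones.

The context-free and indexed languages are levels 0 and 1 of Damm's OI hierarchy [9]. The authors of [6] conjectured that their two results hold at every level. They left open whether an indexed language can be taken out of its level by $C^k$.

**Cuts and Contexts.** A cut in a word determines a branch of its derivation tree. Each node of the branch contributes a *context*: some material to the left of the cut and some to the right. The cyclic shift is obtained by nesting these contexts in the opposite order and exchanging their sides. An indexed grammar can do this by running the branch backwards, since pushes and pops undo each other. In a higher-order grammar, a step may copy or discard a function, and it has no such direct inverse.

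**The Cost of Passing Contexts.** One can instead represent a context $(u,v)$ by the function $z\mapsto vzu$, and attach such a function to every word that the grammar manipulates. This computes the cyclic shift, but parameters of order 0 become parameters of order 1, so the level increases. With several cuts, one must also keep several correlated words together until their final positions are known.

**The Expansion Principle.** We avoid passing contexts altogether. A function call first guesses a *plan*, which specifies the cuts that fall inside copies of its word arguments. The callee computes the contexts down to those copies, and the caller supplies the rest.

In an unsafe grammar, the callee may also reach a cut through a word hidden in a closure. We therefore keep one version of each value for every set of enabled cuts. The cuts assigned to the caller are disabled everywhere else. A logical relation proves that the resulting finite expansion is exact.

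**Summary of contributions.** Write $\mathcal O_n$ for level $n$ of the OI hierarchy and $\mathcal U_n$ for its unsafe counterpart. We prove the following.

1. For every $n$, both $\mathcal O_n$ and $\mathcal U_n$ are closed under cyclic shift (Thm. 8).
2. For all $n$ and $k$, the operation $C^k$ maps $\mathcal O_n$ into $\mathcal O_{n+1}$ and $\mathcal U_n$ into $\mathcal U_{n+1}$ (Thm. 9).
3. For every $k\ge3$, the indexed languages are not closed under $C^k$ (Thm. 10).

The constructions are effective. The longer proofs are in the appendix.

## 2 Preliminaries

**Types and terms.** Types are built from a base type $o$ using $\to$. Base types have order 0, and $\sigma_1\to\cdots\to\sigma_m\to o$ has order $1+\max_i\mathrm{ord}(\sigma_i)$ when $m>0$. We list arguments by non-increasing order. Every type therefore has the form $\bar\sigma\to o^r\to o$, with all $\sigma_i$ of positive order.

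We use $\eta$-long terms:
$$
\begin{array}{lrcl}
\text{(Ground terms)}& t&::=&x\mid c\mid\varepsilon\mid\varnothing\mid t+t\mid t\cdot t\mid h\,\bar M\,\bar t\\
\text{(Abstractions)}& M&::=&\lambda\bar y\,\bar x.\,t
\end{array}
$$
Here $c$ is a letter of an alphabet $\Sigma$, the variables $x$ have type $o$, and the variables $y$ have positive order. A **head** $h$ is a nonterminal or a variable of positive order. In an application, the arguments $\bar M$ have positive order.

**Definition 1 (Grammars).** A *grammar* has finitely many typed nonterminals, including a start symbol $S:o$. Each nonterminal $N$ has one rule $N=M_N$, where $M_N$ has the type of $N$ and no free variables.

The grammar has *level $n$* if its nonterminals have order at most $n$. It is *safe* if every argument $M$ has only free variables of order at least $\mathrm{ord}(M)$.

**Semantics.** A model interprets each base type by a complete lattice, the operations by continuous maps, and function types by lattices of continuous maps. An environment assigns values to variables, nonterminals and letters. Given values for the letters, the nonterminals denote the least solution of the rules.

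The standard model is $\mathcal D=\mathcal P(\Sigma^*)$, with union and concatenation, in which $c$ denotes $\{c\}$. The **language** $L(G)$ is the value of $S$ in this model. It is the language generated by outside-in rewriting [9, 17].

Let $\mathcal U_n$ be the class of languages of level-$n$ grammars, and $\mathcal O_n$ the class for safe ones. Our format is interchangeable with applicative grammars by $\eta$-expansion, reordering of arguments and $\lambda$-lifting, and our safety condition is the usual one [16]. These classes have the following standard descriptions.

- $\mathcal O_n$ is level $n$ of the OI hierarchy, accepted by pushdown automata of order $n+1$ [10].
- $\mathcal U_n$ is accepted by collapsible pushdown automata of order $n+1$ [2, 14].
- $\mathcal O_0=\mathcal U_0$ is the class of context-free languages, and $\mathcal O_1=\mathcal U_1$ is the class of indexed languages [13].

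All of them are closed under finite union.

**Logical relations.** Call a relation between the base domains of finitely many models *admissible* if it contains the tuple of least elements, is closed under joins of increasing sequences, and is preserved by the operations. Extend it to function types by requiring related arguments to give related results. We use the standard fundamental lemma.

**Lemma 2.** *For an admissible relation, every term has related values in related environments. At every type, the relation contains the least elements and is closed under joins of increasing sequences. Hence related values for the letters give related values for the nonterminals.*

## 3 A Semantics for Words with Cuts

Fix a number $j\ge1$ of cuts, and write $[j]=\{1,\dots,j\}$. An *interval* $I$ is a nonempty set of consecutive elements of $[j]$. We write $I=I_1I_2$ when $I$ is split into a left interval $I_1$ and a right interval $I_2$.

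**Contexts.** Pairs of words form a monoid under nesting:
$$(u,v)*(u',v')=(uu',v'v).$$
Let $\mathbb M$ be the product of $j$ copies of this monoid. Let $\mathbb M_I$ consist of the elements that equal $(\varepsilon,\varepsilon)$ outside $I$. If $I$ and $I'$ are disjoint, then $\mathbb M_I$ and $\mathbb M_{I'}$ commute.

Extend $*$ to $\mathcal Q=\mathcal P(\mathbb M)$. Write $1$ for its unit and $0$ for the empty set. For languages $U,V$, let $\langle U,V\rangle_i$ be the set of elements of $\mathbb M_{\{i\}}$ whose $i$-th coordinate lies in $U\times V$.

An element $m=((u_i,v_i))_{i\in[j]}$ describes the factorization
$$\mathrm{fac}(m)=(u_1,\ v_1u_2,\ \dots,\ v_{j-1}u_j,\ v_j).$$

**Definition 3 (The cut model).** Let
$$\mathcal B=\mathcal D\times\prod_I\mathcal P(\mathbb M_I).$$
An element $b$ has a *plain part* $b_o$ and *cut parts* $b_I$. Sum is componentwise union, and $\varnothing$ is the least element. The constant $\varepsilon$ has plain part $\{\varepsilon\}$ and all cut parts $0$. Concatenation is given by $(b\cdot b')_o=b_ob'_o$ and
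$$
(b\cdot b')_I=\langle\varepsilon,b'_o\rangle_{\max I}*b_I\ \cup\ \langle b_o,\varepsilon\rangle_{\min I}*b'_I\ \cup\bigcup_{I=I_1I_2}b_{I_1}*b'_{I_2}.\tag{1}
$$
A letter $c$ has plain part $\{c\}$, cut parts $c_{\{i\}}=\langle\varepsilon,c\rangle_i$, and all other cut parts $0$.

The three terms of (1) place the cuts of $I$ all on the left, all on the right, or on both sides.

**Lemma 4 (Adequacy)** [Proof in App. A]. *Let $X_j(G)$ be the $[j]$-part of the value of $S$ in $\mathcal B$. Then*
$$\mathrm{fac}(X_j(G))=\{(w_0,\dots,w_j)\mid w_0\cdots w_j\in L(G),\ w_1,\dots,w_j\ne\varepsilon\}.$$

**Plans.** A *plan* for $r$ arguments is a set $\mu$ of pairs $(i,I)$, with $1\le i\le r$, in which distinct pairs have disjoint intervals. The pair $(i,I)$ says that one copy of argument $i$ contains exactly the cuts in $I$.

Let $\mathrm{rest}(\mu)\subseteq[j]$ be the set of cuts covered by no interval of $\mu$. Write $\mu\sqsubseteq I$ if all intervals of $\mu$ are contained in $I$.

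For $\bar x\in\mathcal B^r$, put
$$\bar x[\mu]=\prod_{(i,I)\in\mu}(x_i)_I.$$
The factors of this product commute, and the empty product is $1$. Define the *probe* $\bar x^\mu\in\mathcal B^r$ by
$$(x^\mu_i)_o=(x_i)_o,\qquad (x^\mu_i)_I=\begin{cases}1&\text{if }(i,I)\in\mu,\\0&\text{otherwise.}\end{cases}$$
The probe depends only on $\mu$ and the plain parts of $\bar x$. We therefore also write $\bar d^\mu$ for $\bar d\in\mathcal D^r$.

**Families.** A *family* of type $\sigma$ is a tuple $v=(v^K)_{K\subseteq[j]}$ of values of type $\sigma$ over $\mathcal B$. The index $K$ is the set of enabled cuts. Write $v^\top=v^{[j]}$, and define restriction by $(v|J)^K=v^{K\cap J}$.

For $b\in\mathcal B$, let $b|K$ result from setting $b_I$ to $0$ whenever $I\not\subseteq K$. The *family of $b$* is $(b|K)_K$.

**Lemma 5 (Expansion)** [Proof in App. A]. *There is a class of families, called coherent, with the following properties.*

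1. *The family of each $b\in\mathcal B$ is coherent. At every type, the coherent families include the least family and are closed under restriction and joins of increasing sequences.*
2. *If $\rho$ assigns coherent families to the free variables, nonterminals and letters of $M$, then $([\![M]\!]\rho^K)_K$ is coherent.*
3. *Let $v$ and $\bar a$ be coherent, of types $\bar\sigma\to o^r\to o$ and $\bar\sigma$. For all $\bar x\in\mathcal B^r$ and all intervals $I$,*
$$
v^\top(\bar a^\top,\bar x)_I=\bigcup_{\mu\sqsubseteq I}v^{\mathrm{rest}(\mu)}\big(\bar a^{\mathrm{rest}(\mu)},\bar x^\mu\big)_I*\bar x[\mu].\tag{2}
$$

**Discussion.** On the right of (2), the function is applied only to probes. A probe consists of ordinary languages and finitely many bits, and those bits can be stored in the name of the function. This is why no parameter will have to hold a context.

## 4 An Order-Preserving Translation

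**Context grammars.** Add a base type $q$, interpreted by $\mathcal Q$, with terms
$$p::=0\mid1\mid p+p\mid p*p\mid\langle t,t\rangle_i\mid h\,\bar M\,\bar t.$$
Abstractions may now have bodies of type $q$. We allow $q$ **only as a result type**: no variable or argument has type $q$ itself. Level and safety are defined as before.

**Types.** For $\sigma=\bar\sigma\to o^r\to o$, let $\sigma^\dagger$ be the list of types with the following components.

- There is one plain component, indexed by $o$, of type $\sigma$.
- For each $K\subseteq[j]$, each interval $I$, and each plan $\mu\sqsubseteq I$ for $r$ arguments, there is a component indexed by $(K,\mu,I)$, of type
$$\sigma_1^\dagger\to\cdots\to\sigma_m^\dagger\to o^r\to q.$$

A list in argument position stands for its components in sequence. By induction, every component of $\sigma^\dagger$ has order $\mathrm{ord}(\sigma)$.

Each head $h:\sigma$ gives a list of heads $h^\dagger:\sigma^\dagger$. Its plain component is $h$, and the others are fresh. For a list $W$ of terms or values of type $\sigma^\dagger$, define
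$$(W|J)_o=W_o,\qquad (W|J)_{K,\mu,I}=W_{K\cap J,\mu,I}.$$

**Settings.** A *setting* $\theta$ assigns to each head $h$ a restriction of $h^\dagger$. To each ground variable or letter $x$ it assigns a list $(x,(p_I)_I)$, where the $p_I$ are terms of type $q$ without variables or heads.

The setting $\theta|K$ restricts the lists of all heads to $K$. It also replaces each $p_I$ with $I\not\subseteq K$ by $0$.

**Definition 6 (Translation).** The plain components are $t^\theta_o=t$ and $M^\theta_o=M$. The other components of a ground term are
$$
\begin{aligned}
x^\theta_I&=\theta(x)_I\qquad\text{for a ground variable or letter }x,\\
\varepsilon^\theta_I=\varnothing^\theta_I&=0,\\
(t+s)^\theta_I&=t^\theta_I+s^\theta_I,\\
(t\cdot s)^\theta_I&=\langle\varepsilon,s\rangle_{\max I}*t^\theta_I+\langle t,\varepsilon\rangle_{\min I}*s^\theta_I+\sum_{I=I_1I_2}t^\theta_{I_1}*s^\theta_{I_2},\\
(h\,\bar M\,\bar t)^\theta_I&=\sum_{\mu\sqsubseteq I}\Big(\theta(h)_{\mathrm{rest}(\mu),\mu,I}\ \big(\bar M^\theta|\mathrm{rest}(\mu)\big)\ \bar t\Big)*\prod_{(i,I')\in\mu}(t_i)^\theta_{I'}.
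\end{aligned}
$$
For abstractions,
$$(\lambda\bar y\,\bar x.\,t)^\theta_{K,\mu,I}=\lambda\bar y^\dagger\,\bar x.\ t^{\theta'}_I.$$
Here $\theta'$ extends $\theta|K$ by $\theta'(y)=y^\dagger$, and by $\theta'(x_i)_{I'}=1$ if $(i,I')\in\mu$ and $0$ otherwise.

Let $\theta_0(N)=N^\dagger$ for nonterminals, and let $\theta_0(c)$ list the parts of the letter $c$ given in Def. 3. The grammar $G^\dagger$ has the componentwise rules $N^\dagger=M_N^{\theta_0}$. Its start symbol is
$$S^\circ=S^\dagger_{[j],\emptyset,[j]}:q.$$
Its plain components form a copy of $G$.

**Theorem 7 (Correctness)** [Proof in App. B]. *The symbol $S^\circ$ denotes $X_j(G)$. If $G$ has level $n$, so does $G^\dagger$. If $G$ is safe, so is $G^\dagger$.*

## 5 Translations of Context Grammars into Word Grammars

### 5.1 Cyclic shift

**Theorem 8.** *For every $n\ge0$, the classes $\mathcal O_n$ and $\mathcal U_n$ are effectively closed under cyclic shift.*

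*Proof.* The case $n=0$ is the theorem of Oshiba and Maslov. Let $G$ have level $n\ge1$, and form $G^\dagger$ with $j=1$. Represent $X\in\mathcal Q$ by the function
$$\widehat X(Z)=\bigcup_{(u,v)\in X}vZu.$$
This representation reverses nesting: $\widehat{X*Y}=\widehat Y\circ\widehat X$.

Replace the result type $q$ by $o\to o$. Replace each abstraction $\lambda\bar y\,\bar x.\,p$ by $\lambda\bar y\,\bar x\,z.\,p[z]$, where
$$
\begin{array}{ll}
0[z]=\varnothing, & (p+p')[z]=p[z]+p'[z],\\
1[z]=z, & (p*p')[z]=p'[p[z]],\\
\langle t,s\rangle_1[z]=s\cdot z\cdot t,\qquad & (h\,\bar M\,\bar t)[z]=h\,\bar M\,\bar t\,z.
\end{array}
$$
The arguments $\bar M$ are translated recursively.

Take equality at $o$, and relate $X$ to $\widehat X$ at $q$. This relation is admissible, so by Lemma 2 and Thm. 7 the translated $S^\circ$ denotes $\widehat{X_1(G)}$. Add a start rule $S'=S+S^\circ\,\varepsilon$. By Lemma 4, its language is
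$$L(G)\cup\{vu\mid uv\in L(G),\ v\ne\varepsilon\}=\mathrm{cyc}(L(G)).$$

It remains to check orders. Adding a final ground argument does not change the order of a type of positive order. No variable or argument has type $q$, so all variables and arguments keep their orders. Nonterminals of type $q$ acquire order $1\le n$. Thus the level is still $n$.

The new variable $z$ never occurs free in an argument of positive order, so safety is preserved. ∎

### 5.2 Arbitrary permutations

**Theorem 9.** *For all $n\ge0$ and $k\ge1$, if $L\in\mathcal O_n$ then $C^k(L)\in\mathcal O_{n+1}$, and if $L\in\mathcal U_n$ then $C^k(L)\in\mathcal U_{n+1}$. Both constructions are effective.*

*Proof.* The case $n=0$ is proved in [6]. Let $G$ have level $n\ge1$ and language $L$. For $1\le j<k$ and a permutation $\pi$ of $\{0,\dots,j\}$, put
$$L_{j,\pi}=\{w_{\pi(0)}\cdots w_{\pi(j)}\mid(w_0,\dots,w_j)\in\mathrm{fac}(X_j(G))\}.$$
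By Lemma 4, after discarding empty factors, $C^k(L)$ is the union of $L$ and these finitely many languages. Fix $j$ and $\pi$. We translate $G^\dagger$ in two steps.

*Step 1.* Introduce a base type $\mathsf s$, interpreted by $\mathcal Q$. Its operations are $+$, $0$, the constant $\mathsf{end}=1$, and
$$\mathsf{act}_i(U,V,Y)=\langle U,V\rangle_i*Y.$$
Replace $q$ by $\mathsf s\to\mathsf s$. Proceed as in Thm. 8, but with the clauses
$$0[z]=0,\qquad(p*p')[z]=p[p'[z]],\qquad\langle t,t'\rangle_i[z]=\mathsf{act}_i(t,t',z).$$
Now $X$ is represented by $Y\mapsto X*Y$, so $S^\circ\,\mathsf{end}$ denotes $X_j(G)$ by Lemma 2. As before, level and safety are preserved.

*Step 2.* Replace **both** base types, $o$ and $\mathsf s$, by $o^{2j}\to o$, and $\eta$-expand. Write $\bar z=(a_1,b_1,\dots,a_j,b_j)$, and put
$$F_0=a_1,\qquad F_i=b_i\cdot a_{i+1}\quad(0<i<j),\qquad F_j=b_j.$$
Replace the operations by new nonterminals. Letters, $\varepsilon$ and $\varnothing$ become the corresponding constant functions, and $0$ becomes $\lambda\bar z.\varnothing$. The remaining rules are
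$$
\begin{aligned}
\mathsf{plus}&=\lambda f\,g\,\bar z.\ f\bar z+g\bar z,\\
\mathsf{cat}&=\lambda f\,g\,\bar z.\ f\bar z\cdot g\bar z,\\
\mathsf{end}&=\lambda\bar z.\ F_{\pi(0)}\cdots F_{\pi(j)},\\
\mathsf{act}_i&=\lambda f\,g\,h\,\bar z.\ h\ a_1\,b_1\cdots(a_i\cdot f\bar z)\,(g\bar z\cdot b_i)\cdots a_j\,b_j.
\end{aligned}
$$

Relate $U\in\mathcal D$ to the constant function $\lambda\bar z.U$. Relate $Y\in\mathcal Q$ to
$$\kappa_Y(\bar z)=\bigcup_{((u_i,v_i))_i\in Y}\mathsf{end}(a_1u_1,\,v_1b_1,\,\dots,\,a_ju_j,\,v_jb_j).$$
The function $\mathsf{end}$ uses each argument exactly once, so it preserves arbitrary unions in each argument. Consequently
$$\kappa_{\langle U,V\rangle_i*Y}(\bar z)=\kappa_Y(\dots,a_iU,\,Vb_i,\dots).$$
Thus $\mathsf{act}_i$ preserves the relation, and the other operations do so directly. By Lemma 2, the start rule
$$S'=S^\circ\ (\lambda\bar z.\,\mathsf{end}\,\bar z)\ \varepsilon\cdots\varepsilon$$
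defines $\kappa_{X_j(G)}(\varepsilon,\dots,\varepsilon)=L_{j,\pi}$.

Step 2 raises every order by exactly one, and the new nonterminals have order at most $2\le n+1$. The variables $\bar z$ never occur free in an argument of positive order. The result therefore has level $n+1$, and it is safe if $G$ is. ∎

## 6 Indexed Languages Are Not Closed under Three Factors

At level 0, the increase in Thm. 9 is necessary by [5]. It is also necessary at level 1.

**Theorem 10** [Proof in App. C]. *For every $k\ge3$, there is an indexed language $L$ such that $C^k(L)$ is not indexed.*

**Discussion.** An indexed grammar can generate a word of a context-free language together with its mirror image, and it can nest three such pairs. Exchanging two factors makes the three pairs cross one another. In any derivation of the resulting word, some entire block must then be determined by a single configuration. This would force the context-free language to be EDT0L.

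## 7 Related Work and Conclusions

**Cyclic closure.** Reversing the branch that leads to the cut is the idea of [18, 19], extended to indexed grammars in [6]. For safe grammars, the reversible stack operations of Carayol and Wöhrle [8] suggest another route to Thm. 8. Our translation also covers unsafe grammars and several simultaneous cuts.

**Eliminating ground parameters.** The closest technical predecessors of Section 4 are the translations of Asada and Kobayashi [2, 3] from word grammars to tree grammars of one lower order. The idea of replacing a ground parameter by several versions of a function, according to where the computation exits, is theirs. Lemma 5 extends it to a branching set of cuts, in the presence of word parameters that may be copied. For one cut, equations (1) and (2) are analogues of the product rule and the chain rule of automatic differentiation.

**Copying theorems.** Appendix C adapts the method of Engelfriet and Skyum [12], who proved that $\{w\#w\#w\mid w\in D\}$ is indexed only if $D$ is EDT0L. We use three crossing pairs in place of three copies. Kanazawa and Salvati [15] proved a related double copying theorem for well-nested grammars.

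**Future Work.** We do not show that the increase in Thm. 9 is necessary at levels $n\ge2$. We also do not treat the IO hierarchy. There, copies of an argument share their nondeterministic choices, so our semantics does not apply.

## A Words with Cuts

**Proof of Lemma 4.** Let $\#\notin\Sigma$. For $I=\{a,\dots,b\}$ and $m\in\mathbb M_I$, put
$$\mathrm{word}_I(m)=u_a\#v_a\cdots u_b\#v_b.$$
Call $x\in\mathcal B$ *exact* if, for every $I$, the set $\mathrm{word}_I(x_I)$ consists of precisely the words obtained from a word of $x_o$ by inserting $\#$ before $|I|$ distinct letter occurrences.

Letters, $\varepsilon$ and $\varnothing$ are exact, and unions of exact elements are exact. Concatenation preserves exactness, because the three terms of (1) list all ways of distributing the marked letters between its two operands.

By Lemma 2, the value of $S$ is exact and has plain part $L(G)$. Finally, $\mathrm{fac}(m)$ lists the factors of $\mathrm{word}_{[j]}(m)$ delimited by the marks. ∎

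**Proof of Lemma 5.** Say that $\mu$ *crosses* $I$ if some interval of $\mu$ meets $I$ without being contained in it. Let $\mu{\restriction}I$ consist of the pairs of $\mu$ whose intervals are contained in $I$.

Fix $r$ and $\bar x\in\mathcal B^r$. Let $R_{\bar x}$ consist of the tuples $(b,(c^\mu)_\mu)$ of elements of $\mathcal B$, with one $c^\mu$ for each plan for $r$ arguments, such that:

- **(R1)** $c^\mu_o=b_o$ for every $\mu$;
- **(R2)** $c^\mu_I=0$ if $\mu$ crosses $I$, and $c^\mu_I=c^{\mu\restriction I}_I$ otherwise;
- **(R3)** $b_I=\bigcup_{\mu\sqsubseteq I}c^\mu_I*\bar x[\mu]$ for every $I$.

*The relation is admissible.* It contains the constant tuples for $\varnothing$ and $\varepsilon$, and is closed under unions. For concatenation, take $(b,(c^\mu)_\mu)$ and $(e,(d^\mu)_\mu)$ in the relation. Condition (R1) is immediate. The first two terms of (1) satisfy (R2) and (R3), because their left factors do not depend on $\mu$, by (R1).

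Consider the term for a split $I=I_1I_2$. If $\mu$ crosses $I$, then it crosses $I_1$ or $I_2$, so $c^\mu_{I_1}*d^\mu_{I_2}=0$. Otherwise, $\mu$ crosses $I_l$ exactly when $\mu{\restriction}I$ does, and the two plans have the same restriction to $I_l$, for $l=1,2$. This proves (R2).

For (R3), we compute
$$
\begin{aligned}
b_{I_1}*e_{I_2}
&=\bigcup_{\mu_1\sqsubseteq I_1,\ \mu_2\sqsubseteq I_2}c^{\mu_1}_{I_1}*\bar x[\mu_1]*d^{\mu_2}_{I_2}*\bar x[\mu_2]\\
&=\bigcup_{\mu_1\sqsubseteq I_1,\ \mu_2\sqsubseteq I_2}c^{\mu_1\cup\mu_2}_{I_1}*d^{\mu_1\cup\mu_2}_{I_2}*\bar x[\mu_1\cup\mu_2]\\
&=\bigcup_{\mu\sqsubseteq I}c^\mu_{I_1}*d^\mu_{I_2}*\bar x[\mu].
\end{aligned}
$$
The second equality uses (R2) and the commutation of $\mathbb M_{I_1}$ with $\mathbb M_{I_2}$. For the third, every remaining plan $\mu\sqsubseteq I$ crosses $I_1$ and contributes $0$.

*Two kinds of related tuples.* First,
$$\big(b,\ (b|\mathrm{rest}(\mu))_\mu\big)\in R_{\bar x}\qquad\text{for every }b\in\mathcal B.\tag{3}$$
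Indeed, $(b|\mathrm{rest}(\mu))_I$ is $b_I$ if no interval of $\mu$ meets $I$, and is $0$ otherwise. This gives (R2), and only the empty plan contributes to (R3).

Second,
$$\big(x_i,\ (x_i^\mu)_\mu\big)\in R_{\bar x}\qquad\text{for }1\le i\le r.\tag{4}$$
Here (R2) holds because a plan containing $(i,I)$ does not cross $I$. Only the plan $\{(i,I)\}$ contributes to (R3).

*Coherence.* Call a family $v$ *coherent* if
$$\big(v^K,\ (v^{K\cap\mathrm{rest}(\mu)})_\mu\big)$$
lies in the logical extension of $R_{\bar x}$, for all $r$, all $\bar x\in\mathcal B^r$ and all $K\subseteq[j]$.

The family of $b$ is coherent by (3), applied to $b|K$. Closure under restriction is immediate. The rest of item 1, and item 2, follow from Lemma 2.

For item 3, take $K=[j]$. Apply the related tuple for $v$ to the related tuples for $\bar a$ and to the tuples (4). The result lies in $R_{\bar x}$, and its condition (R3) is equation (2). ∎

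## B Correctness of the Translation

**Proof of Theorem 7.**

*Level and safety.* All components of $\sigma^\dagger$ have the order of $\sigma$, so the level is unchanged. Every argument of positive order in $G^\dagger$ is a component of $M^\theta$, for some argument $M$ of $G$. It has the order of $M$. Its free variables are free variables of $M$ or their components, and components have the same orders. Hence safety is preserved.

*A relation between families and lists.* Let $P$ be the logical extension of the admissible relation $\{(b,b_o)\mid b\in\mathcal B\}$. By induction on $\sigma=\bar\sigma\to o^r\to o$, we relate families $v$ of type $\sigma$ to lists $W$ of values of type $\sigma^\dagger$. Write $v\sim W$ if:

- **(a)** $v$ is coherent;
- **(b)** every $v^K$ is $P$-related to $W_o$;
- **(c)** whenever $\bar a\sim\bar A$ and $\bar d\in\mathcal D^r$, every component satisfies
$$W_{K,\mu,I}(\bar A,\bar d)=v^K(\bar a^\top,\bar d^\mu)_I.$$

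This relation contains the least elements and is closed under joins of increasing sequences. Moreover, $v\sim W$ implies $v|J\sim W|J$.

Let $\rho$ be an environment of families, $\theta$ a setting, and $\eta$ an environment for the context grammar in which letters have their standard values. Call $(\rho,\theta,\eta)$ *matched* if:

- $\rho(h)\sim[\![\theta(h)]\!]\eta$ for each head $h$;
- for each ground variable or letter $x$, the value $[\![\theta(x)]\!]\eta$ belongs to $\mathcal B$ and $\rho(x)$ is its family.

If $(\rho,\theta,\eta)$ is matched, so is $(\rho|K,\theta|K,\eta)$.

**Claim.** For every matched triple,
$$[\![t^\theta]\!]\eta=[\![t]\!]\rho^\top\qquad\text{and}\qquad([\![M]\!]\rho^K)_K\sim[\![M^\theta]\!]\eta.$$

The assertions about plain components follow from Lemma 2 for $P$. Coherence follows from Lemma 5(2). We prove the remaining assertions by simultaneous induction on terms.

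1. *Variables, letters and operations.* For ground variables and letters, use the definition of a matched triple. For $\varepsilon$, $\varnothing$, sum and concatenation, the clauses of Def. 6 are those of Def. 3.

2. *Application $h\,\bar M\,\bar t$.* Put
$$v=\rho(h),\qquad a_l=([\![M_l]\!]\rho^K)_K,\qquad x_i=[\![t_i]\!]\rho^\top.$$
Fix $\mu\sqsubseteq I$, and let $J=\mathrm{rest}(\mu)$. By induction and restriction, $\bar a|J\sim[\![\bar M^\theta|J]\!]\eta$. Since $(\bar a|J)^\top=\bar a^J$, condition (c) gives
$$[\![\theta(h)_{J,\mu,I}\ (\bar M^\theta|J)\ \bar t\,]\!]\eta=v^J(\bar a^J,\bar x^\mu)_I.$$
By induction, the product that follows this call in Def. 6 denotes $\bar x[\mu]$. Summing over $\mu$ and applying (2) yields $v^\top(\bar a^\top,\bar x)_I$, as required.

3. *Abstraction $M=\lambda\bar y\,\bar x.\,t$.* Fix $(K,\mu,I)$, related arguments $\bar a\sim\bar A$, and $\bar d\in\mathcal D^r$. Extend $\eta$ by $\bar y^\dagger\mapsto\bar A$ and $\bar x\mapsto\bar d$. Extend $\rho|K$ by $\bar y\mapsto\bar a$, and assign to $x_i$ the family of $d_i^\mu$. Together with the setting $\theta'$ of Def. 6, these extensions form a matched triple. Since $(\rho|K)^\top=\rho^K$, the induction hypothesis for $t$ gives
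$$\big([\![M^\theta_{K,\mu,I}]\!]\eta\big)(\bar A,\bar d)=\big([\![M]\!]\rho^K\big)(\bar a^\top,\bar d^\mu)_I.$$
This is (c).

*Recursion.* For each $K$, iterate the rules of $G$ from the least values in $\mathcal B$, interpreting each letter $c$ by $c|K$. At the same time, iterate the rules of $G^\dagger$ from the least values. By the claim, the iterates are matched through $\theta_0$ at every stage, and so are their joins. Condition (c) for $S$, at the index $([j],\emptyset,[j])$, says that $S^\circ$ denotes $X_j(G)$. ∎

## C Non-Closure of the Indexed Languages

We use the following known facts.

- Indexed languages are closed under homomorphisms and intersection with regular languages. They are generated by grammars with rules $A\to BC$, $A\to w$ with $|w|\le1$, $A\to B[f]$ and $A[f]\to B$ [1].
- Fix a word and finitely many endomorphisms of a free monoid. The terminal words obtained by applying sequences of these endomorphisms from a regular control language form an EDT0L language [4]. EDT0L languages are closed under finite union, homomorphism and reversal.
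- Some context-free language is not EDT0L [11].
- The configurations reachable from a given configuration of a pushdown system form a regular set [7].

**Proof of Theorem 10.** Let $D\subseteq\Delta^+$ be context-free and not EDT0L. Excluding the empty word is harmless, by closure under union. Take disjoint copies $\Delta_1,\dots,\Delta_6$ of $\Delta$, markers $\#_0,\dots,\#_6$, and further letters $e_1,\dots,e_{k-3}$.

Call $(z_1,\dots,z_6)\in\prod_i\Delta_i^+$ *valid* if $z_1,z_2,z_6$ are copies of words of $D$, and $z_4,z_5,z_3$ are the respective mirror copies. Thus $z_i$ and $z_{i+3}$ determine each other for $i=1,2,3$. Let $L$ consist of the words
$$\#_0z_1\#_1z_2\#_2\ \ z_5\#_5z_6\#_6\ \ z_3\#_3z_4\#_4\ \ e_1\cdots e_{k-3}$$
for valid tuples.

*The language $L$ is indexed.* Fix $(i,i')\in\{(1,4),(2,5),(6,3)\}$. In a context-free grammar for $D$, give every nonterminal the type $o\to o$. Read concatenation as composition, and read a letter $c$ as $x\mapsto c_i\cdot x\cdot c_{i'}$. The resulting start symbol $A_{i,i'}$ surrounds its argument with a word of $D$ and its mirror copy. Then $L$ has the level-1 rule
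$$S=\#_0\cdot A_{1,4}\big(\#_1\cdot A_{2,5}(\#_2)\cdot\#_5\cdot A_{6,3}(\#_6)\cdot\#_3\big)\cdot\#_4\cdot e_1\cdots e_{k-3}.$$

*Isolating one permutation.* Intersect $C^k(L)$ with
$$\#_0\Delta_1^+\#_1\Delta_2^+\cdots\#_5\Delta_6^+\#_6\,e_{k-3}\cdots e_1.$$
Every word of $L$ has $k-1$ pairs of adjacent letters that this expression forbids: the pair starting at $\#_2$, the pair starting at $\#_6$, and the pair ending at each $e_l$. All $k-1$ cuts are therefore forced, and so is the order of the factors.

Suppose that $C^k(L)$ is indexed. Erasing the letters $e_l$ from the intersection shows that
$$Z=\{\#_0z_1\#_1z_2\cdots\#_5z_6\#_6\mid(z_1,\dots,z_6)\text{ valid}\}$$
is indexed. Fix a grammar for $Z$ in the normal form above.

*Canonical words.* Let $\mathrm{Prod}(\gamma)$ be the set of nonterminals $A$ such that the configuration $A[\gamma]$ derives a terminal word. We have $A\in\mathrm{Prod}(f\gamma)$ exactly when $A[f\gamma]$ derives, without inspecting $\gamma$, a string of terminals and configurations $B[\gamma]$ with $B\in\mathrm{Prod}(\gamma)$. Hence $\mathrm{Prod}(f\gamma)$ depends only on $f$ and $\mathrm{Prod}(\gamma)$.

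Annotate each stack symbol with the set $\mathrm{Prod}$ of the stack below it. For each annotated symbol $(f,T)$, define an endomorphism $h_{f,T}$ that sends each productive $A$ to one such string, with the stacks omitted. Define $h_\bot$ by sending each $A\in\mathrm{Prod}(\varepsilon)$ to one terminal word derived from $A[\varepsilon]$. These maps fix terminals and erase the remaining nonterminals.

For a productive $A[\gamma]$, apply to $A$ the maps of the annotated stack from top to bottom, followed by $h_\bot$. The result is a word $\mathrm{can}(A[\gamma])$ derivable from $A[\gamma]$.

*Six EDT0L sublanguages of $D$.* Call a configuration *useful* if it labels a node of a complete derivation tree. With annotated stacks, the useful configurations are the reachable configurations of a pushdown system. This system moves from a node to a child whenever all children of the rule are productive, a condition that it can read from the top of the stack. The useful configurations therefore form a regular set.

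A finite automaton reading an annotated stack from the bottom can record, for every $A$, which markers occur in $\mathrm{can}(A[\gamma])$. So, for each $1\le i\le6$, the useful configurations whose canonical word contains both $\#_{i-1}$ and $\#_i$ form a regular set. Their canonical words consequently form an EDT0L language.

Each of these words is a factor of a word of $Z$, and contains its entire $i$-th block. Erase all letters outside $\Delta_i$, rename into $\Delta$, and reverse if $i\in\{3,4,5\}$. This gives an EDT0L language $D_i\subseteq D$.

*The languages $D_i$ cover $D$.* Let $w\in D$. Consider a derivation tree for the word of $Z$ in which $z_1,z_2,z_6$ are all copies of $w$.

Start at the root, whose yield contains seven markers. Repeatedly move to a child whose yield contains the most markers, and stop at the first node with at most two. Its parent has at least three markers and at most two children. Hence this node has exactly two markers, say $\#_{i-1}$ and $\#_i$. Let $A[\gamma]$ be its label.

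Replace its yield by $\mathrm{can}(A[\gamma])$. The resulting word is again in $Z$. Each marker occurs exactly once in every word of $Z$, so only the blocks numbered $i-1$, $i$ and $i+1$ can change. No two of these numbers differ by three. Each of these blocks is therefore determined by a block that has not changed, and the whole word is unchanged.

Thus $\mathrm{can}(A[\gamma])$ equals the original yield, and $w\in D_i$. It follows that $D=D_1\cup\cdots\cup D_6$ is EDT0L, a contradiction. ∎

## References

1. A. V. Aho. Indexed grammars: an extension of context-free grammars. *J. ACM* 15, 1968.
2. K. Asada and N. Kobayashi. On word and frontier languages of unsafe higher-order grammars. *ICALP*, 2016.
3. K. Asada and N. Kobayashi. Size-preserving translations from order-(n+1) word grammars to order-n tree grammars. *FSCD*, 2020.
4. P. R. J. Asveld. Controlled iteration grammars and full hyper-AFL's. *Information and Control* 34, 1977.
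5. A. Brandstädt. Closure properties of certain families of formal languages with respect to a generalization of cyclic closure. *RAIRO Informatique Théorique* 15, 1981.
6. T. Brough, L. Ciobanu, M. Elder and G. Zetzsche. Permutations of context-free, ET0L and indexed languages. *Discrete Mathematics and Theoretical Computer Science* 17(3), 2016.
7. J. R. Büchi. Regular canonical systems. *Archiv für mathematische Logik und Grundlagenforschung* 6, 1964.
8. A. Carayol and S. Wöhrle. The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata. *FSTTCS*, 2003.
9. W. Damm. The IO- and OI-hierarchies. *Theoretical Computer Science* 20, 1982.
10. W. Damm and A. Goerdt. An automata-theoretical characterization of the OI-hierarchy. *Information and Control* 71, 1986.
11. A. Ehrenfeucht and G. Rozenberg. On some context free languages that are not deterministic ETOL languages. *RAIRO Informatique Théorique* 11, 1977.
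12. J. Engelfriet and S. Skyum. Copying theorems. *Information Processing Letters* 4, 1976.
13. M. J. Fischer. Grammars with macro-like productions. *Symposium on Switching and Automata Theory*, 1968.
14. M. Hague, A. S. Murawski, C.-H. L. Ong and O. Serre. Collapsible pushdown automata and recursion schemes. *LICS*, 2008.
15. M. Kanazawa and S. Salvati. The copying power of well-nested multiple context-free grammars. *LATA*, 2010.
16. T. Knapik, D. Niwiński and P. Urzyczyn. Higher-order pushdown trees are easy. *FoSSaCS*, 2002.
17. G. M. Kobele and S. Salvati. The IO and OI hierarchies revisited. *Information and Computation* 243, 2015.
18. A. N. Maslov. Cyclic shift operation for languages. *Problems of Information Transmission* 9, 1973.
19. T. Oshiba. Closure property of the family of context-free languages under the cyclic shift operation. *Transactions of the IECE of Japan* 55-D, 1972.
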